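\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}

\newcommand{\diff}{\mathrm{d}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\ED}{\mathrm{ED}}
\newcommand{\PP}{\mathsf P}
\newcommand{\EE}{\mathsf E}
\newcommand{\one}{\mathbf 1}

\title{The method of images for two-valued sets\\ of the Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two-valued set $A_{-a,b}$ of the planar Gaussian free field is the analogue of the exit of Brownian motion from $[-a,b]$. Aru, Lupu and Sep\'ulveda found the joint law of the conformal radius of its loop around a point and of the extremal distance from this loop to the boundary, provided that $a+b$ is an integer multiple of the height gap. We remove this restriction, both in the disc and in annuli. The proof rests on a method of images that holds for the laws of the loops themselves. It applies to every finite iteration of two-valued sets and shows that the last loop, unless it touches the boundary, is a CLE$_4$ loop reweighted by an explicit function of its extremal distance. The law of this loop does not depend on the order of the iteration.
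\end{abstract}

\section{Introduction}

Local sets play for the planar Gaussian free field the part that stopping times play for Brownian motion \cite{SS}. The basic examples are the two-valued sets $A_{-a,b}$, obtained by exploring the field from the boundary until it reaches $-a$ or $b$ \cite{ASW}. They exist when the width $w=a+b$ is at least the height gap $g=2\lambda$. Their holes are bounded by loops of SLE$_4$ type, each with a label $-a$ or $b$. The choice $a=b=g$ gives CLE$_4$.

The analogy with Brownian motion is quantitative. In the unit disc, let $\ell$ be the loop of $A_{-a,b}$ around the origin and $X$ its label. Write $\cR=-\frac1{2\pi}\log \mathrm{CR}$, where $\mathrm{CR}$ is the conformal radius of the interior of $\ell$ seen from the origin. Write $\cE$ for the extremal distance between $\ell$ and the unit circle. Let $B$ be a standard Brownian motion from $0$, let $T$ be its exit time from $(-a,b)$, and set
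\[
 \tau=\sup\{t\le T:\ |B_t-B_T|=g\},\qquad \sup\emptyset=0 .
\]
For every width, $(X,\cR)$ is distributed as $(B_T,T)$ \cite{SSW,ASW}. The extremal distance is harder, because it is not a clock for any exploration that starts at the boundary. Nevertheless, Aru, Lupu and Sep\'ulveda \cite{ALS22} proved that
\begin{equation}
 (X,\cE,\cR)\ \overset{\text{law}}{=}\ (B_T,\tau,T)
 \label{eqn:main}
\end{equation}
when $a+b$ is an integer multiple of $g$. They also obtained the version for annuli, where $B$ becomes a Brownian bridge. For a single level line in an annulus, such a bridge and the image sums for its passage probabilities go back to \cite{HBB}.

The arithmetic condition comes from a reduction to iterated CLE$_4$, whose labels lie in a lattice of mesh $g$. It leaves out almost all two-valued sets, including those that arise from the Ising model. The critical double random current produces the widths $\sqrt2\,g$ and $2\sqrt2\,g$ \cite{DLQ}, and the conjectured limits of the Ashkin--Teller model involve a continuum of widths \cite{AHL,AL}. Extremal distances are also known for CLE$_\kappa$ loops \cite{ARS}, but these form a different family. To our knowledge \eqref{eqn:main} has remained open for every width outside $g\mathbb N$.

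We prove \eqref{eqn:main}, and its annulus version, for all $a,b>0$ with $a+b\ge g$. In fact we determine the law of the whole loop in terms of the CLE$_4$ loop, and we do so for arbitrary finite iterations of two-valued sets. The new ingredient is an identity between measures on loops: the law of a two-valued loop is an alternating sum of laws of one-sided, or first passage, loops. A one-sided set has a single level, so no commensurability condition arises for it.

The plan is the following. Section \ref{sec:basics} fixes the notation and lists the known properties of two-valued sets that we use. In section \ref{sec:images} we prove the image formula \eqref{eqn:images} and its extension \eqref{eqn:chain} to iterations. Section \ref{sec:fps} expresses all first passage loops through one reference measure. The argument there rearranges ideas of \cite{ALS22}, namely reversal, change of boundary values and Laplace inversion. In section \ref{sec:laws} we combine the two parts. The main results are \eqref{eqn:tvslaw}, \eqref{eqn:disc} and \eqref{eqn:annulus} for one two-valued set, and (\ref{eqn:chainlaw}--\ref{eqn:defect}) for iterations. Section \ref{sec:conclusion} concludes, and an appendix collects the Brownian formulae that we need.

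\section{Two-valued sets on simply and doubly connected domains}
\label{sec:basics}

We normalise the free field $\Phi$ so that its covariance behaves as $\frac1{2\pi}\log\frac1{|z-z'|}$ near the diagonal. Then $g=\sqrt{\pi/2}$. The extremal distance $\ED$ across a round annulus of radii $r<r'$ is $\frac1{2\pi}\log(r'/r)$. We write
\[
 p_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t},\qquad \sigma_c=\inf\{t: B_t=c\}.
\]

\subsection{Loops and their moduli}

We treat two geometries side by side. In both, $\partial_o$ is the outer boundary, and the field has the value $0$ there unless stated otherwise. For a loop $\gamma$ we set $\cE(\gamma)=\ED(\partial_o,\gamma)$, which vanishes exactly when $\gamma$ touches $\partial_o$.

\paragraph{The disc.} A loop is a Jordan curve surrounding the origin. Its interior is denoted by $D(\gamma)$, and $\cR(\gamma)=-\frac1{2\pi}\log\mathrm{CR}(0,D(\gamma))$.

\paragraph{The annulus.} The field has a constant value $v$ on the inner boundary $\partial_i$, and $L=\ED(\partial_o,\partial_i)$. A loop is a Jordan curve that surrounds $\partial_i$ without touching it. We let $D(\gamma)$ be the annulus between $\gamma$ and $\partial_i$, and put
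\[
 L(\gamma)=\ED(\gamma,\partial_i),\qquad \cR(\gamma)=L-L(\gamma).
\]

\medskip
Let $I$ be a closed interval of length at least $g$, or a closed half-line, with the outer boundary value in its interior. The associated local set $A_I$ is a two-valued set in the first case and a first passage set in the second \cite{ASW,ALS20}. In the disc, $\ell_I$ is the boundary of its hole around the origin. In the annulus, we consider the component of $A_I\cup\partial_o$ that contains $\partial_o$. If it stays away from $\partial_i$, its inner boundary is a loop $\ell_I$. Otherwise we say that $\ell_I$ does not exist. The label $X_I$ of the loop is an endpoint of $I$.

A \emph{chain} is a finite iteration of this construction, each step being applied to the field inside the previous loop. In the annulus one may equally start from $\partial_i$ and move outwards.

\subsection{Known properties}

We take the following six facts from the literature.

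\paragraph{(A) Markov property \cite{ASW,ALS20}.} The pair $(\ell_I,X_I)$ is a conformally covariant function of the field. It is compatible with adding a constant to the field and with changing its sign. Given the explored set, the field in $D(\ell_I)$ is a free field with value $X_I$ on $\ell_I$, and with value $v$ on $\partial_i$ in the annulus.

\paragraph{(B) Nesting \cite{ASW,ALS20}.} Let $I\subset J$. If $\ell_I$ does not exist, neither does $\ell_J$. If $X_I$ is an endpoint of $J$, then $\ell_J=\ell_I$. Otherwise $\ell_J$ is the loop associated with $J$ for the field in $D(\ell_I)$. This follows from the uniqueness of the sets $A_J$.

\paragraph{(C) Minimal width \cite{AS,ALS22}.} If $I$ has length exactly $g$, then $\ell_I$ touches $\partial_o$ whenever it exists.

\paragraph{(D) Locality \cite{ASW,ALS20}.} Fix a chain, and an annulus $U$ with outer boundary $\partial_o$ whose inner boundary lies inside the domain. The restriction of $\Phi$ to $U$ determines whether the last loop lies in $U\cup\partial_o$, and in that case it determines the loop. The rule is the same for all such domains and all values of $v$. This is built into the construction: the sets are made of countably many level lines, and a level line stopped before it leaves $U$ depends only on the field in $U$.

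\paragraph{(E) The Brownian clock \cite{ASW,ALS20,ALS22}.} Let $T$ be the exit time of $B$ from the interior of $I$, and let $x$ be an endpoint of $I$. Put
\[
 \omega_x(\gamma)=1\ \text{ in the disc},\qquad
 \omega_x(\gamma)=\frac{p_{L(\gamma)}(v-x)}{p_L(v)}\ \text{ in the annulus}.
\]
The measure
\begin{equation}
 \omega_x(\gamma)^{-1}\,\PP[\ell_I\in\diff\gamma,\ X_I=x]
 \label{eqn:free}
\end{equation}
does not depend on $v$. Its image under $\cR$ is $\PP[T\in\cdot\,,B_T=x]$, restricted to $T<L$ in the annulus. In particular, $\ell_I$ exists in the annulus with the probability that a Brownian bridge of duration $L$ from $0$ to $v$ reaches an endpoint of $I$ strictly before time $L$.

\paragraph{(F) Reversal \cite{ALS22}.} Consider an annulus with boundary values $0$ and $g$. Iterating $A_{-g,g}$ from $\partial_o$ produces finitely many disjoint loops, with a label in $g\mathbb Z$ on each of the annuli that they delimit. Iterating it from $\partial_i$ produces a labelled configuration with the same law.

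\section{Images for the laws of loops}
\label{sec:images}

\subsection{Transition kernels}

Take a loop $\gamma_0$ and the free field in $D(\gamma_0)$ with value $0$ on $\gamma_0$. We define $K_{a,b}(\gamma_0,\diff\gamma)$ as the measure \eqref{eqn:free} for this field, with $I=[-a,b]$ and $x=b$. For the half-line $(-\infty,c]$, $c>0$, we write $N_c=K_{\infty,c}$. Kernels are multiplied by composition:
\[
 (KK')(\gamma_0,\cdot)=\int K(\gamma_0,\diff\gamma_1)\,K'(\gamma_1,\cdot).
\]

The map $(\Phi,v)\mapsto(-\Phi,-v)$ preserves the weight in \eqref{eqn:free}, and that measure does not depend on $v$. Hence a downward step has the same kernel as the corresponding upward step. In particular, the label $-a$ of $[-a,b]$ has the kernel $K_{b,a}$, and a downward first passage by $c$ has the kernel $N_c$. Sign changes inside holes were used for another purpose in \cite{AS}.

Consider now a chain with prescribed labels $0=x_0,x_1,\dots,x_n$ and loops $\ell_1,\dots,\ell_n$. The $j$-th interval has $x_j$ as an endpoint. Let $b_j=|x_j-x_{j-1}|$, let $a_j\in(0,\infty]$ be the distance from $x_{j-1}$ to the other endpoint, and let $w_j=a_j+b_j\ge g$. The intervals may depend on the earlier labels, since these are prescribed. By (A) the weights of successive steps telescope, and we obtain
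\begin{equation}
 \PP[\ell_n\in\diff\gamma,\ \text{labels }x_1,\dots,x_n]
 =\omega_{x_n}(\gamma)\,\mathcal K(\partial_o,\diff\gamma),
 \qquad \mathcal K=K_{a_1,b_1}\cdots K_{a_n,b_n}.
 \label{eqn:compose}
\end{equation}

To control infinite sums we use, for $s>0$ and $k=\sqrt{2s}$, the norm
\[
 \|K\|_s=\sup_{\gamma_0}\int e^{-s(\cR(\gamma)-\cR(\gamma_0))}\,|K|(\gamma_0,\diff\gamma)
\]
on signed kernels. It is submultiplicative. The difference $\cR(\gamma)-\cR(\gamma_0)$ is the quantity $\cR$ computed in $D(\gamma_0)$, so (E) gives
\begin{equation}
 \|K_{a,b}\|_s\le1,\qquad \|N_c\|_s\le e^{-ck}.
 \label{eqn:norm}
\end{equation}
Convergence in this norm implies convergence in total variation on every set $\{\cR\le t\}$.

\subsection{One two-valued set}

Applying (B) and \eqref{eqn:compose} to two half-lines gives
\begin{equation}
 N_cN_{c'}=N_{c+c'}.
 \label{eqn:semigroup}
\end{equation}
Next apply them to $[-a,b]\subset(-\infty,b]$. If the two-valued loop has label $b$, it is the first passage loop. If it has label $-a$, an upward passage by $w$ remains to be made. Together with the same statement for $a$ and $b$ exchanged, this reads
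\begin{equation}
 N_b=K_{a,b}+K_{b,a}N_w,\qquad N_a=K_{b,a}+K_{a,b}N_w .
 \label{eqn:renewal}
\end{equation}
We multiply the second equation on the right by $N_w$ and subtract it from the first. Since $a+w=b+2a$, the result is
\[
 K_{a,b}=N_b-N_{b+2a}+K_{a,b}N_{2w}.
\]
After $m$ iterations the remainder is $K_{a,b}N_{2mw}$, which tends to zero by \eqref{eqn:norm}. We have proved the image formula
\begin{equation}
 \boxed{\,K_{a,b}=\sum_{n=0}^\infty\bigl(N_{b+2nw}-N_{b+2a+2nw}\bigr).}
 \label{eqn:images}
\end{equation}
The series converges absolutely in every norm $\|\cdot\|_s$. It is an identity between measures on curves, so it may be tested against functionals such as $\cE$ that are not additive along a chain.

\subsection{Chains}

If we replace $N_c$ by $e^{-ck}$, the series \eqref{eqn:images} sums to $\sinh(ak)/\sinh(wk)$. For $a=\infty$ this ratio is to be read as $e^{-bk}$. Absolute convergence allows us to multiply the series for the steps of a chain, and \eqref{eqn:semigroup} gives
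\begin{equation}
 \mathcal K=\sum_c m(c)\,N_c,\qquad\text{where}\qquad
 \sum_c m(c)\,e^{-ck}=\prod_{j=1}^n\frac{\sinh a_jk}{\sinh w_jk}.
 \label{eqn:chain}
\end{equation}
The sum runs over a discrete set, and $\sum_c|m(c)|e^{-ck}<\infty$ for all $k>0$. In particular all the kernels $K_{a,b}$ commute.

The smallest exponent in \eqref{eqn:chain} is the total displacement
\[
 S=b_1+\dots+b_n,
\]
and $m(S)=1$. Any other exponent contains a summand at least $b_j+2a_j>w_j\ge g$ for some $j$. Thus $S$ is the only exponent that can be smaller than $g$.

\section{First passage loops}
\label{sec:fps}

From now on all kernels are evaluated at $\gamma_0=\partial_o$, so they are measures on loops. We put
\[
 f_c(t)=p_t(c-g)-p_t(c+g),\qquad \Sigma_c=\sum_{j=0}^\infty N_{c+2jg}.
\]
By \eqref{eqn:norm}, $\Sigma_c$ is finite on every set $\{\cR\le t\}$. Our aim is to find one measure $\mu$, carried by $\{\cE>0\}$, such that
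\begin{equation}
 \Sigma_c=p_{\cE}(c-g)\,\mu\qquad\text{for all }c\ge g.
 \label{eqn:sigma}
\end{equation}
By differencing and telescoping, this is equivalent to $N_c=f_c(\cE)\,\mu$ for all $c\ge g$.

\subsection{Doubly connected domains}

Fix $c\ge g$ and take $v=c$. Starting from $\partial_o$, make first passages to the levels $c,\ c-g,\ c,\ c-g,\dots$ for as long as the loops exist. Call $\gamma_1,\gamma_2,\dots$ the loops at which the level $c$ is reached. Starting from $\partial_i$, make first passages to the levels $c-g,\ c,\ c-g,\dots$, and call $\check\gamma_1,\check\gamma_2,\dots$ the loops at which the level $c-g$ is reached. We claim that the two families have the same intensity:
\begin{equation}
 \EE\sum_j\delta_{\gamma_j}=\EE\sum_j\delta_{\check\gamma_j}.
 \label{eqn:count}
\end{equation}

\paragraph{The case $c=g$.} The labels of iterated $A_{-g,g}$ change by $\pm g$ at each step. By (B), the $\gamma_j$ are therefore exactly the loops of the iteration from $\partial_o$ that have label $0$ outside and label $g$ inside. The $\check\gamma_j$ have the same description in the iteration from $\partial_i$. So \eqref{eqn:count} follows from (F).

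\paragraph{Exploring from both sides.} Let $\eta$ be the last loop of a chain from $\partial_o$, and $\check\eta$ the last loop of a chain from $\partial_i$. When $\eta$ exists, let $\check\eta'$ be the result of running the second chain for the field in $D(\eta)$. We show that, almost surely on this event,
\begin{equation}
 \check\eta'\text{ exists}\iff\check\eta\text{ exists and lies strictly inside }\eta,
 \qquad\text{and then }\check\eta'=\check\eta .
 \label{eqn:commute}
\end{equation}
Consider the countably many annuli $U$ bounded by $\partial_i$ and a polygon with rational vertices. Suppose that the polygon lies in $D(\eta)$. We apply (D) to the original domain and, conditionally on the outer exploration, to $D(\eta)$. It shows that one of $\check\eta$, $\check\eta'$ lies in $U\cup\partial_i$ if and only if the other does, and that they then coincide. Every loop strictly inside $\eta$ is separated from $\eta$ by such a polygon, which proves \eqref{eqn:commute}. The same statement holds with the two boundaries exchanged.

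\paragraph{The case $c>g$.} Let $\eta$ be the first passage loop from $\partial_o$ at level $c-g$. It exists almost surely by (E). The field in $D(\eta)$ has boundary values $c-g$ and $c$, which differ by $g$. By (B), its loops $\gamma_j$ are those of the original field. Let $\check\gamma_j'$ be its loops obtained from the inside. By the first case, it is enough to show that the families $(\check\gamma_j')$ and $(\check\gamma_j)$ agree.

If $\check\gamma'_j$ exists, it equals $\check\gamma_j$ by \eqref{eqn:commute}. Conversely, suppose that $\check\gamma_j$ exists. The field outside it has boundary values $0$ and $c-g$. A Brownian bridge between these values almost surely reaches $c-g$ strictly before its final time. By (E), this field therefore has a first passage loop at level $c-g$. By \eqref{eqn:commute} with the boundaries exchanged, that loop is $\eta$, and it lies strictly outside $\check\gamma_j$. A further application of \eqref{eqn:commute} gives $\check\gamma'_j=\check\gamma_j$. This proves \eqref{eqn:count}.

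\paragraph{Comparison of the two sides.} The loop $\gamma_j$ has the kernel $N_cN_g^{2(j-1)}=N_{c+2(j-1)g}$, and its label equals $v$. Let $\check\Sigma$ be the analogue of $\Sigma_g$ for explorations from $\partial_i$. It is carried by $\{\cE>0\}$, and by (E) it does not depend on the boundary values. The loops $\check\gamma_j$ have label $c-g$ and face the boundary value $0$ across an annulus of extremal distance $\cE$. By \eqref{eqn:compose}, equation \eqref{eqn:count} therefore reads
\[
 \frac{p_{L(\gamma)}(0)}{p_L(c)}\,\Sigma_c(\diff\gamma)
 =\frac{p_{\cE(\gamma)}(c-g)}{p_L(c)}\,\check\Sigma(\diff\gamma).
\]
This is \eqref{eqn:sigma} with $\mu(\diff\gamma)=\check\Sigma(\diff\gamma)/p_{L(\gamma)}(0)$.

\subsection{Simply connected domains}

In every annulus we now know that, for $c\ge g$,
\begin{equation}
 N_g[\cE=0]=0,\qquad N_c=\frac{f_c(\cE)}{f_g(\cE)}\,N_g .
 \label{eqn:ratio}
\end{equation}
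The ratio $f_c/f_g$ is bounded on $(0,\infty)$. We apply this to $\{\epsilon<|z|<1\}$ with $v=0$ and let $\epsilon\to0$.

Fix $\delta>0$ and put $U=\{\delta<|z|<1\}$. On the annulus, the field of the disc is the sum of the zero-boundary field of the annulus and an independent harmonic function. This function vanishes on the unit circle, and its variance tends to zero uniformly away from the origin. Multiply it by a smooth cut-off that equals $1$ on $U$ and vanishes for $|z|\le\delta/2$. The Dirichlet energy of the product tends to zero in probability. By the Cameron--Martin theorem, the total variation distance between the laws of the two fields on $U$ tends to zero.

By (D), the same holds for the laws of the first passage loops, restricted to loops in $U\cup\partial_o$. For such loops $0\le L-L(\gamma)\le\frac1{2\pi}\log(1/\delta)$, so $\omega_c(\gamma)\to1$ uniformly. Hence the measures $N_c$ converge in total variation on this set of loops. The functional $\cE$ is the same in both geometries, and $\delta$ is arbitrary, so \eqref{eqn:ratio} holds in the disc. We obtain \eqref{eqn:sigma} there with $\mu=N_g/f_g(\cE)$.

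\subsection{Small levels}

Let $0<c<g$, in either geometry. We use \eqref{eqn:renewal} for the interval $[c-g,c]$, followed by \eqref{eqn:images} and \eqref{eqn:semigroup}:
\[
 N_c=K_{g-c,c}+K_{c,g-c}N_g=K_{g-c,c}+\Sigma_{2g-c}-\Sigma_{2g+c}.
\]
By \eqref{eqn:sigma} the last two terms add up to $f_c(\cE)\,\mu$. Thus, for all $c>0$,
\begin{equation}
 N_c=\one_{c<g}\,K_{g-c,c}+f_c(\cE)\,\mu .
 \label{eqn:fpslaw}
\end{equation}
The first term is carried by $\{\cE=0\}$ because of (C), and the second by $\{\cE>0\}$.

\subsection{The moduli under the reference measure}

Let $\zeta$ be the time that a three-dimensional Bessel process started from $0$ takes to reach $g$. We claim that
\begin{equation}
 \mu[\cE\in\diff t,\ \cR-\cE\in\diff u]=\frac{\diff t}{2g}\;\PP[\zeta\in\diff u],
 \label{eqn:mu}
\end{equation}
with the right-hand side restricted to $t+u<L$ in the annulus.

Let $J$ be a bounded Borel subset of $(0,\infty)$, contained in $(0,L)$ in the annulus. By \eqref{eqn:sigma} and (E), for every $x\ge0$,
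\begin{equation}
 \int_{\{\cR\in J\}}p_{\cE}(x)\,\diff\mu=\sum_{j=0}^\infty\PP[\sigma_{x+g+2jg}\in J]<\infty .
 \label{eqn:test}
\end{equation}
The unrestricted measure on the right of \eqref{eqn:mu} satisfies the same equation. Indeed, by \eqref{eqn:laplace}, the Laplace transforms of the two sides in the variable $\cR=t+u$ are
\[
 \frac1{2g}\,\frac{e^{-xk}}{k}\,\frac{gk}{\sinh gk}
 \qquad\text{and}\qquad \sum_{j=0}^\infty e^{-(x+g+2jg)k},
\]
and these are equal.

Now take the finite measure $(2\pi\cE)^{-1/2}\one_{\cR\in J}\,\mu$ and its image under $1/\cE$. The left-hand side of \eqref{eqn:test} is the Laplace transform of this image, evaluated at $x^2/2$. So \eqref{eqn:test} determines $\mu[\cE\in\cdot\,,\cR\in J]$ for every $J$, and \eqref{eqn:mu} follows.

\section{Loop laws for arbitrary widths}
\label{sec:laws}

\subsection{One two-valued set}

Let $a,b>0$ with $w=a+b\ge g$. We insert \eqref{eqn:fpslaw} into \eqref{eqn:images}. Only the level $b$ can be smaller than $g$. The function $f_c$ is odd in $c$, and $b+2a+2nw=-(b-2(n+1)w)$. Hence the coefficient of $\mu$ is $\sum_{n\in\mathbb Z}f_{b+2nw}(\cE)$. By \eqref{eqn:killed} this is the transition density $p^{(-a,b)}_\cE(0,b-g)$ of Brownian motion killed on leaving $(-a,b)$. We arrive at the law of the loop:
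\begin{equation}
 \boxed{\,K_{a,b}=\one_{b<g}\,K_{g-b,b}+p^{(-a,b)}_{\cE}(0,b-g)\,\mu .}
 \label{eqn:tvslaw}
\end{equation}
The label $-a$ is covered by exchanging $a$ and $b$.

\paragraph{The disc.} There are two cases to compare with Brownian motion.
\begin{enumerate}
\item \emph{The loop touches the boundary.} With label $b$ this happens only if $b<g$. By (E), $\cR$ then has the law of the exit time from $(b-g,b)$, on the event that the exit is at $b$. This is the Brownian event $\{\tau=0,\,B_T=b\}$, and on it the exit time equals $T$.
\item \emph{The loop does not touch the boundary.} By \eqref{eqn:mu} and \eqref{eqn:tvslaw},
\begin{equation}
 \PP[X=b,\ \cE\in\diff t,\ \cR-\cE\in\diff u]
 =\frac1{2g}\,p^{(-a,b)}_t(0,b-g)\,\diff t\;\PP[\zeta\in\diff u]
 \label{eqn:disc}
\end{equation}
for $t>0$. By \eqref{eqn:lastexit}, this is the law of $(\tau,T-\tau)$ on $\{\tau>0,\,B_T=b\}$.
\end{enumerate}
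This proves \eqref{eqn:main} for every width $w\ge g$.

The CLE$_4$ loop has the law $2K_{g,g}$. Hence \eqref{eqn:tvslaw} also shows that, on $\{\cE>0\}$, the loop of $A_{-a,b}$ with label $b$ has the density
\[
 \frac{p^{(-a,b)}_{\cE}(0,b-g)}{2\,p^{(-g,g)}_{\cE}(0,0)}
\]
with respect to the CLE$_4$ loop.

\paragraph{The annulus.} The same computation shows that, under $K_{a,b}$, the pair $(\cE,\cR)$ has the law of $(\tau,T)$ on $\{B_T=b,\,T<L\}$. To recover probabilities we multiply by $\omega_b=p_{L-\cR}(v-b)/p_L(v)$. On $\{T<L\}$, this is the density of the Brownian bridge with respect to Brownian motion, up to the stopping time $T$. So let $\widehat B$ be a bridge of duration $L$ from $0$ to $v$, and define $\widehat T$ and $\widehat\tau$ from it as before. For all $v\in\mathbb R$ and all $w\ge g$,
\begin{equation}
 \bigl(X,\ \ED(\partial_o,\ell),\ \ED(\ell,\partial_i)\bigr)\ \overset{\text{law}}{=}\
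 \bigl(\widehat B_{\widehat T},\ \widehat\tau,\ L-\widehat T\bigr).
 \label{eqn:annulus}
\end{equation}
Here the left-hand side is restricted to the event that $\ell$ exists, and the right-hand side to $\{\widehat T<L\}$.

\subsection{Chains}

We insert \eqref{eqn:fpslaw} into \eqref{eqn:chain}. Since $S$ is the only exponent that can lie below $g$, and $m(S)=1$, we obtain in both geometries
\begin{equation}
 \mathcal K=\one_{S<g}\,K_{g-S,S}+\Bigl(\sum_c m(c)\,f_c(\cE)\Bigr)\mu .
 \label{eqn:chainlaw}
\end{equation}
Together with \eqref{eqn:compose} and \eqref{eqn:mu}, this gives the law of the last loop and of its two moduli. Let us spell out the consequences in the disc. We write $\Lambda$ for the event that the labels take their prescribed values.
\begin{enumerate}
\item \emph{Touching.} The mass of $K_{g-S,S}$ is the probability that $B$ leaves $(S-g,S)$ at $S$. Hence
\begin{equation}
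 \PP[\Lambda,\ \cE=0]=(1-S/g)_+ .
 \label{eqn:touch}
\end{equation}
\item \emph{Extremal distance.} By \eqref{eqn:laplace},
\[
 \int_0^\infty e^{-st}f_c(t)\,\diff t=\frac2k\Bigl(e^{-ck}\sinh gk-\sinh\bigl((g-c)_+k\bigr)\Bigr).
\]
Summing against $m(c)/2g$ gives
\begin{equation}
 \EE\bigl[e^{-s\cE};\ \Lambda,\ \cE>0\bigr]
 =\frac{\sinh gk}{gk}\prod_{j=1}^n\frac{\sinh a_jk}{\sinh w_jk}
 -\frac{\sinh\bigl((g-S)_+k\bigr)}{gk}.
 \label{eqn:chainED}
\end{equation}
\item \emph{Shape.} Given the labels and $\cE=t>0$, the law of the last loop is the same for all chains, because the density in \eqref{eqn:chainlaw} depends on $\cE$ alone. In particular, given $\cE>0$,
\begin{equation}
 \cR-\cE\ \text{is independent of $\cE$ and of the labels, and has the law of }\zeta .
 \label{eqn:defect}
\end{equation}
\end{enumerate}

\subsection{Examples}

For $a=b\ge g$, summing \eqref{eqn:chainED} over the two labels gives
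\[
 \EE\,e^{-s\cE}=\frac{\sinh gk}{gk\,\cosh ak}.
\]
The value $a=g$ is the CLE$_4$ formula of \cite{ALS22}.

The value $a=\sqrt2\,g$ corresponds to the outer boundaries of the outermost clusters in the scaling limit of the double random current with free boundary conditions \cite{DLQ}. The inner boundaries of these clusters come from a second step, whose interval has endpoints at distances $g$ and $(\sqrt2-1)g$ from the current label. For the inner boundary around the origin we therefore find
\[
 \EE\,e^{-s\cE}=\frac{\sinh gk}{gk\,\cosh(\sqrt2\,gk)}\;
 \frac{\sinh gk+\sinh\bigl((\sqrt2-1)gk\bigr)}{\sinh(\sqrt2\,gk)} .
\]
Neither of these two steps has a width in $g\mathbb N$.

\section{Conclusion}
\label{sec:conclusion}

The Brownian description \eqref{eqn:main} of a two-valued loop holds for all admissible widths, in the disc and in annuli. The reason is that the laws of these loops lie in the commutative algebra generated by the first passage semigroup, where the usual method of images applies. The same fact gives the law of the last loop of any finite iteration, as an explicit reweighting of the CLE$_4$ loop away from the boundary.

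Our formulae concern one loop at a time. Passing from \eqref{eqn:compose} to \eqref{eqn:chain} integrates out the intermediate loops, so the argument does not give the joint law of the extremal distances of several loops of a chain. It also relies on changing the sign of the field inside a loop, and we do not know a substitute for this symmetry when $\kappa\ne4$.

\appendix
\section{Brownian formulae}

The following identities are classical \cite{RY}. With $k=\sqrt{2s}$ and $c>0$,
\begin{equation}
 \int_0^\infty e^{-st}p_t(x)\,\diff t=\frac{e^{-|x|k}}k,\qquad
 \EE\,e^{-s\sigma_c}=e^{-ck},\qquad
 \EE\,e^{-s\zeta}=\frac{gk}{\sinh gk}.
 \label{eqn:laplace}
\end{equation}
The transition density killed outside $(-a,b)$ satisfies
\begin{align}
 p_t^{(-a,b)}(0,b-g)&=\sum_{n\in\mathbb Z}\bigl(p_t(b-g+2nw)-p_t(b+g+2nw)\bigr)\nonumber\\
 &=\frac2w\sum_{n=1}^\infty\sin\frac{n\pi b}{w}\,\sin\frac{n\pi g}{w}\;e^{-n^2\pi^2t/2w^2}.
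 \label{eqn:killed}
\end{align}

Finally, decompose $B$ into its excursions away from the level $b-g$. The expected local time at this level accumulated during $\diff t$ and before $T$ is $p_t^{(-a,b)}(0,b-g)\,\diff t$. It\^o's measure gives mass $1/2g$ to the upward excursions that reach height $g$. By Williams' decomposition, such an excursion is a three-dimensional Bessel process until it reaches that height. On $\{\tau>0,\,B_T=b\}$, the first of these excursions starts at $\tau$ and reaches height $g$ at $T$. The compensation formula then gives, for $t>0$,
\begin{equation}
 \PP[B_T=b,\ \tau\in\diff t,\ T-\tau\in\diff u]
 =\frac1{2g}\,p_t^{(-a,b)}(0,b-g)\,\diff t\;\PP[\zeta\in\diff u].
 \label{eqn:lastexit}
\end{equation}

\end{document}
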